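\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\complex}{\mathbf C}
\newcommand{\ub}{\mathfrak u}
\newcommand{\g}{\mathfrak g}
\newcommand{\Sc}{\mathbb S}
\newcommand{\ux}{\mathbf x}
\newcommand{\uy}{\mathbf y}
\newcommand{\lra}{\longrightarrow}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title[Transvectants and integration by parts]
{The redundancy of higher transvectants, by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\bigskip

\parbox{12.3cm}{\small
{\sc Abstract.}
Abdesselam and Chipalkatti proved that the transvectants $\ub_r=(A,B)_r$ of two
binary forms can be recovered from $\ub_0$ and $\ub_1$ by means of quadratic
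identities. We give a short and elementary proof, which consists in
integrating by parts in the identity
$(ab)(a'b^{(r-1)})=(a'b)(ab^{(r-1)})$. No coefficient has to be calculated.

The argument also gives a recurrence in which every term has $\ub_0$ or $\ub_1$
as one of its two entries, and it extends to all complex semisimple Lie algebras.}

\bigskip

\tableofcontents

\section{Introduction}
Transvection is the basic operation by which classical invariant theory
makes new covariants out of old ones. Since the work of Cayley and Roberts,
it has been known that a covariant may be replaced by its leading coefficient,
or \emph{source}. We will use this device to reprove the redundancy theorem
of~\cite{AC1}.

The theorem is recalled in \S\ref{section.theorem}, and its earlier proofs
in \S\ref{section.earlier}. Sources are introduced in \S\ref{section.sources},
and \S\ref{section.results} summarises the paper. Background on covariants
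may be found in~\cite{GrYo,Olver}, and on Lie algebras in~\cite{FH}.

\subsection{}
If $F,G$ are forms of orders $p,q$ in $\ux=(x_1,x_2)$, and
$0\le k\le\min(p,q)$, then their $k$-th transvectant is
\begin{equation}
(F,G)_k=\frac{(p-k)!\,(q-k)!}{p!\,q!}\sum_{i+j=k}(-1)^i\binom{k}{i}\,
\frac{\partial^k F}{\partial x_1^{j}\,\partial x_2^{i}}\;
\frac{\partial^k G}{\partial x_1^{i}\,\partial x_2^{j}}.
\label{defn} \end{equation}
It has order $p+q-2k$, and $(G,F)_k=(-1)^k(F,G)_k$. Fix two forms
\[ A=\sum_{i=0}^m\binom{m}{i}\,a_i\,x_1^{m-i}x_2^i,\qquad
   B=\sum_{i=0}^n\binom{n}{i}\,b_i\,x_1^{n-i}x_2^i \]
with indeterminate coefficients, and put $\ub_r=(A,B)_r$. We work over $\QQ$.
The resulting identities may then be specialised to any field of
characteristic zero.

\subsection{} \label{section.theorem}
The following instance, taken from~\cite{AC1}, shows the kind of identity
in question.
\begin{Example} \rm \label{example53}
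For a quintic $A$ and a cubic $B$,
\begin{align}
\ub_0\,\ub_2&=\tfrac{21}{8}\,(\ub_0,\ub_0)_2+\tfrac{21}{16}\,(\ub_0,\ub_1)_1
+\tfrac{315}{256}\,\ub_1^2, \label{u2}\\
\ub_0\,\ub_3&=\tfrac{20}{3}\,(\ub_0,\ub_1)_2+\tfrac{20}{9}\,(\ub_0,\ub_2)_1
+\tfrac{25}{14}\,\ub_1\,\ub_2. \label{u3}
\end{align}
\end{Example}

\begin{Theorem} \sl \label{main.theorem}
Let $2\le r\le\min(m,n)$. Then
\[ \ub_r=\frac{1}{\ub_0}\sum_{\substack{0\le i\le j<r\\ i+j\le r}}
c_{i,j}\,(\ub_i,\ub_j)_{r-i-j} \]
for some $c_{i,j}\in\QQ$. Moreover, one may take $c_{i,j}=0$ whenever $i\ge2$.
\end{Theorem}
The first assertion is~\cite[Theorem 1.2]{AC1}. The second is a by-product of
our proof.

\subsection{Earlier work} \label{section.earlier}
Abdesselam and Chipalkatti give two proofs, and we know of no others. In
each, they construct a syzygy, calculate its coefficients, and then show that the
coefficient of $\ub_0\,\ub_r$ is nonzero. In the first proof the coefficients
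are 9-j symbols, which are evaluated by the Ali\v{s}auskas--Jucys triple sum
formula. The second and simpler one~\cite[\S2.14]{AC1} carries a four-term
symbolic expression through three Omega processes, keeping track of the
Clebsch--Gordan normalising factors. It ends with a combinatorial proof that
$\binom{m+n-r+1}{r}>\binom{m}{r}+\binom{n}{r}$.
Parallel results for the odd transvectants of a pencil are in~\cite{Chi,AC2}.

We take from~\cite{AC1} the idea that the syzygies come from the quadrics of
the Segre variety, that is, from the $2\times2$ minors of the matrix $(a_ib_j)$.
The new point is to use a single minor, chosen so that $\ub_r$ enters only one
of its four entries. No cancellation can then occur, and so the
coefficients need not be known.

Our tools are classical. For formula~(\ref{source}) below see, e.g.,~\cite{Bed}.
Lemma~\ref{lemma.parts} is a qualitative form of the Clebsch--Gordan
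series~\cite{GrYo}, and has a familiar counterpart for Rankin--Cohen brackets
(cf.~\cite{Lan,Zag}). Lemma~\ref{lemma.zero} is a standard fact about
$\mathfrak{sl}_2$. We prove all three directly.

\subsection{Sources} \label{section.sources}
Let $R=\QQ[a_0,\dots,a_m,b_0,\dots,b_n]$, with the derivations
\[ Da_i=(m-i)\,a_{i+1},\quad Db_i=(n-i)\,b_{i+1},\qquad
   Ea_i=i\,a_{i-1},\quad Eb_i=i\,b_{i-1}. \]
We write $f'=Df$ and $f^{(i)}=D^if$. The derivation $H=ED-DE$ multiplies $a_i$ by
$m-2i$, and $b_i$ by $n-2i$. Hence $R$ is the direct sum of the eigenspaces
$R_e=\ker(H-e)$. The operator $E$ raises $e$ by $2$, and $D$ lowers it by $2$.

A \emph{covariant} is a form $F$ with coefficients in $R$ which satisfies
Cayley's equations
\[ DF=x_1\,\partial_{x_2}F,\qquad EF=x_2\,\partial_{x_1}F. \]
The forms $A,B$ are covariants, and so is every transvectant of two
covariants. Indeed, up to a constant, $(F,G)_k$ is
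$\Omega^k\,F(\ux)G(\uy)$ restricted to $\uy=\ux$, where
$\Omega=\partial_{x_1}\partial_{y_2}-\partial_{x_2}\partial_{y_1}$; and $\Omega$
commutes with both $x_1\partial_{x_2}+y_1\partial_{y_2}$ and
$x_2\partial_{x_1}+y_2\partial_{y_1}$.

The \emph{source} of a covariant $F$ of order $p$ is $f=F(1,0)$. Comparing
coefficients in Cayley's equations gives
\begin{equation}
F=\sum_{i=0}^p\frac{f^{(i)}}{i!}\,x_1^{p-i}x_2^i,\qquad Ef=0,\qquad
Ef^{(i)}=i\,(p-i+1)\,f^{(i-1)}.
\label{taylor} \end{equation}
In particular $f$ determines $F$, and $Hf=Ef'=pf$. If $G$ is a covariant of order
$q$ with source $g$, then by (\ref{defn}) and (\ref{taylor}) the source of
$(F,G)_k$ is
\begin{equation}
[f,g]_k=\sum_{i+j=k}(-1)^i\binom{k}{i}\,\frac{(p-i)!\,(q-j)!}{p!\,q!}\;
f^{(i)}g^{(j)}.
\label{source} \end{equation}
We write $a=a_0$, $b=b_0$ and $s_j=[a,b]_j$ for the sources of $A,B$ and $\ub_j$.

\subsection{Results} \label{section.results}
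Theorem~\ref{main.theorem} is proved in \S\ref{section.proof}, using nothing
beyond \S\ref{section.sources}. The last two sections are complements, on which
the proof does not depend. In \S\ref{section.closed} we calculate the
constants it produces. In \S\ref{section.lie} we repeat the argument for a
semisimple Lie algebra, which answers Problem~3 of~\cite{AC1}. That paper also
classifies all the quadratic syzygies between the $\ub_i$; we neither use nor
reprove this classification.

\section{Integration by parts} \label{section.proof}
In this section we prove Theorem~\ref{main.theorem}.

\subsection{}
The first lemma says that, up to a derivative, a product of derivatives is a
nonzero multiple of a transvectant. The second allows us to discard derivatives.

\begin{Lemma} \sl \label{lemma.parts}
Let $f,g$ be the sources of covariants of orders $p,q$, and let
$i+j=k\le\min(p,q)$. Then
\[ f^{(i)}g^{(j)}=\sum_{\ell=0}^k\gamma_\ell\,D^{k-\ell}[f,g]_\ell \]
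for some $\gamma_\ell\in\QQ$, with $\gamma_k\ne0$.
\end{Lemma}
\demo
Let $L_k$ be the $\QQ$-span of the $f^{(i)}g^{(j)}$ with $i+j=k$, and let
$L_{-1}=0$. By the Leibniz rule,
\[ f^{(i)}g^{(j)}\equiv(-1)^i\,f\,g^{(k)}\pmod{DL_{k-1}}. \]
These signs cancel those in (\ref{source}). Therefore
$[f,g]_k\equiv\lambda\,f\,g^{(k)}$, where $\lambda$ is a sum of positive rational
numbers. It follows that
\[ f^{(i)}g^{(j)}\in\frac{(-1)^i}{\lambda}\,[f,g]_k+DL_{k-1}, \]
and we conclude by induction on $k$. \qed

\begin{Lemma} \sl \label{lemma.zero}
A covariant whose source lies in $DR$ is zero.
\end{Lemma}
\demo
Let $p$ be the order and $f=Dh$ the source. Since $f\in R_p$, we may take
$h\in R_{p+2}$. Suppose that $h\ne0$. As $E$ lowers subscripts, there is a least
$k\ge1$ such that $E^kh=0$. Then
\[ 0=E^kf=(E^kD-DE^k)\,h=\sum_{\ell=0}^{k-1}E^{k-1-\ell}HE^\ell h
=\sum_{\ell=0}^{k-1}(p+2+2\ell)\,E^{k-1}h, \]
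which contradicts $E^{k-1}h\neq0$. Hence $f=0$, and the covariant vanishes by
(\ref{taylor}). \qed

\subsection{Proof of Theorem~\ref{main.theorem}}
Start from the identity
\begin{equation}
(a\,b)\,(a'\,b^{(r-1)})=(a'\,b)\,(a\,b^{(r-1)}),
\label{minor} \end{equation}
and expand each of its four factors by Lemma~\ref{lemma.parts}. They contain
$0,r,1$ and $r-1$ derivatives respectively, and the first one is $s_0$.
Since $r\ge2$, the source $s_r$ occurs only in the second factor, where
its coefficient is nonzero. Hence $s_0\,s_r$ is a rational linear combination of
products
\[ s_i^{(\alpha)}\,s_j^{(\beta)},\qquad
i\le1,\quad j<r,\quad\alpha+\beta=r-i-j. \]
Since $m+n\ge2r$, the orders of $\ub_i$ and $\ub_j$ are at least $r-i-j$. Thus
Lemma~\ref{lemma.parts} applies again, and shows that such a product is congruent
modulo $DR$ to a rational multiple of $[s_i,s_j]_{r-i-j}$. Consequently, for
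suitable $c_{i,j}\in\QQ$,
\[ \ub_0\,\ub_r-\sum_{i\le1,\;j<r}c_{i,j}\,(\ub_i,\ub_j)_{r-i-j} \]
is a covariant of order $2(m+n-r)$ whose source lies in $DR$. It is zero by
Lemma~\ref{lemma.zero}. Finally, the only term with $i>j$ is
$(\ub_1,\ub_0)_{r-1}$, which equals $(-1)^{r-1}(\ub_0,\ub_1)_{r-1}$. \qed

\section{The coefficients} \label{section.closed}
In this section we make the preceding proof explicit. Write $N=m+n$, and let
$\equiv$ denote congruence modulo $DR$.

\subsection{}
The constant $\lambda$ in the proof of Lemma~\ref{lemma.parts} is
\[ \begin{aligned}
\lambda(p,q;k)&=\frac{k!\,(p-k)!\,(q-k)!}{p!\,q!}
\sum_{i+j=k}\binom{p-k+j}{j}\binom{q-k+i}{i}\\
&=\frac{(p-k)!\,(q-k)!\,(p+q-k+1)!}{p!\,q!\,(p+q-2k+1)!},
\end{aligned} \]
because the sum is the coefficient of $z^k$ in $(1-z)^{-(p+q-2k+2)}$.

For $k\le\min(m,n)$, the same lemma gives an expansion
\[ P_k:=a\,b^{(k)}=\sum_{\ell=0}^k\gamma_{k,\ell}\,s_\ell^{(k-\ell)}. \]
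Fix $j\le k$ and apply $E^{k-j}$, using (\ref{taylor}). The terms with $\ell>j$
vanish, and those with $\ell<j$ land in $DR$. Thus
\[ \frac{k!\,(n-j)!}{j!\,(n-k)!}\;a\,b^{(j)}\equiv
\gamma_{k,j}\,\frac{(k-j)!\,(N-2j)!}{(N-j-k)!}\;s_j. \]
Now $s_j\equiv\lambda(m,n;j)\,a\,b^{(j)}$. Moreover $s_j\neq0$ by (\ref{source}),
so that $s_j\not\equiv0$ by Lemma~\ref{lemma.zero}. Hence
\[ \gamma_{k,j}=\binom{k}{j}\,
\frac{m!\,n!\,(N-2j+1)\,(N-j-k)!}{(m-j)!\,(n-k)!\,(N-j+1)!}. \]
We set $\gamma_{k,j}=0$ for $j>k$.

\begin{Proposition} \sl \label{prop.closed}
For $2\le r\le\min(m,n)$,
\begin{multline*}
\sum_{j=0}^{r}\frac{N\gamma_{r,j}-(N+m)\,\gamma_{r-1,j}}{\lambda(N,N-2j;r-j)}\,
(\ub_0,\ub_j)_{r-j}\\
=\sum_{j=0}^{r-1}\frac{mn\,\gamma_{r-1,j}}{\lambda(N-2,N-2j;r-1-j)}\,
(\ub_1,\ub_j)_{r-1-j}.
\end{multline*}
The coefficient of $\ub_0\,\ub_r$ is $N\gamma_{r,r}>0$.
\end{Proposition}
\demo
Substitute $a'b^{(r-1)}=P_{r-1}'-P_r$ and $a'b=\frac{m}{N}(s_0'-n\,s_1)$ into
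(\ref{minor}). Since $s_0'P_{r-1}\equiv-s_0P_{r-1}'$, we get
\[ s_0\,\bigl(NP_r-(N+m)\,P_{r-1}'\bigr)\equiv mn\,s_1\,P_{r-1}. \]
Expand $P_r$ and $P_{r-1}$, and use $f\,g^{(k)}\equiv[f,g]_k/\lambda(p,q;k)$ in
each term. This shows that the two sides of the proposition have congruent sources,
and Lemma~\ref{lemma.zero} applies. \qed

\subsection{}
As a check, let $(m,n,r)=(5,3,2)$. The proposition reads
\[ -60\,(\ub_0,\ub_0)_2-\tfrac{345}{7}\,(\ub_0,\ub_1)_1+\tfrac{160}{7}\,\ub_0\,\ub_2
=\tfrac{135}{7}\,(\ub_1,\ub_0)_1+\tfrac{225}{8}\,\ub_1^2, \]
which is (\ref{u2}). Taking $r=3$ gives (\ref{u3}).

\section{Representations of semisimple Lie algebras} \label{section.lie}
Problem 3 of~\cite{AC1} concerns two vectors $A,B$ in irreducible
$SL_d$-representations, and asks for a set of components of $A\otimes B$ which
determines the others. In this section we find such a set for any complex
semisimple Lie algebra $\g$. We use complete reducibility and the basic theory of
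highest weights.

\subsection{}
Let $U,V$ be finite-dimensional irreducible $\g$-modules with highest weights
$\mu,\mu'$. Choose a decomposition $U\otimes V=\bigoplus_\nu X_\nu$ into
irreducibles, and for $A\in U$, $B\in V$ let $\ub_\nu$ be the component of
$A\otimes B$ in $X_\nu$. The highest weight of $X_\nu$ is $\mu+\mu'$ minus a sum of
simple roots. The number of terms in this sum will be called the \emph{depth}
$d(\nu)$. It is unchanged on passing to the dual modules, since duality acts on
highest weights by a linear map which permutes the simple roots. For
$\mathfrak{sl}_2$, the $r$-th transvectant has depth $r$.

There is a unique summand $X_0$ of depth zero. The corresponding component
is the \emph{Cartan product} $\ub_0=A\cdot B$. It is well known to be
nonzero if $A,B\ne0$. To see this, let $a\in U^*$, $b\in V^*$ be highest weight
vectors, and let $t$ range over the simply connected group of $\g$. The regular
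functions $a(tA)$ and $b(tB)$ are nonzero, because $U,V$ are irreducible. Since the
group is an irreducible variety, their product $(a\otimes b)(t\,\ub_0)$ is nonzero
as well.

\begin{Theorem} \sl \label{theorem.lie}
Let $d(\nu)=r\ge2$, and let $Y$ be the summand of depth zero in $X_0\otimes X_\nu$.
There are $\g$-equivariant maps
$\varphi_{\sigma,\tau}:X_\sigma\otimes X_\tau\lra Y$ such that, for all $A,B$,
\[ \ub_0\cdot\ub_\nu=\sum_{d(\sigma)\le1,\;d(\tau)<r}
\varphi_{\sigma,\tau}(\ub_\sigma\otimes\ub_\tau). \]
Consequently, the components of depth at most one determine all the others.
\end{Theorem}
\demo
We work in the ring $R$ of polynomial functions on $U\oplus V$, on which $\g$ acts
by derivations. It contains $U^*\otimes V^*=\bigoplus X_\tau^*$. Let $W_k$ be the
sum of those $X_\tau^*$ for which $d(\tau)\le k$. Let $D_\alpha$ be the lowering
operator of a simple root $\alpha$. Grade $U^*$ by $U^*_0=\complex\,a$ and
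$U^*_{i+1}=\sum_\alpha D_\alpha U^*_i$, and likewise $V^*$. Comparison of weights
shows that $U_i^*V_j^*\subseteq W_{i+j}$, and that a highest weight vector
$s_\nu$ of $X_\nu^*$ lies in $\sum_{i+j=r}U_i^*V_j^*$.

If $f\in U_i^*$ and $g\in V_j^*$ with $i+j=r-1$, then
\[ (D_\alpha f)\,g+f\,(D_\alpha g)=D_\alpha(fg)\in W_{r-1}. \]
Hence the spaces $U_i^*V_{r-i}^*$, for $0\le i\le r$, all have the same image modulo
$W_{r-1}$. In particular $s_\nu\in U_1^*V_{r-1}^*+W_{r-1}$. Now multiply by $s_0=ab$.
For $f\in U_1^*$ and $g\in V_{r-1}^*$ we have
\[ (a\,b)(f\,g)=(f\,b)(a\,g)\in W_1W_{r-1}, \]
and therefore $s_0\,s_\nu\in W_1W_{r-1}$.

The coordinates of $\ub_0\cdot\ub_\nu$ define an equivariant map $Y^*\lra R$, whose
image is the submodule generated by $s_0\,s_\nu$. By complete reducibility, this
map lifts through the surjection $W_1\otimes W_{r-1}\lra W_1W_{r-1}$. The transpose
of the lift gives the $\varphi_{\sigma,\tau}$.

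Finally, if $\ub_0=0$, then $A\otimes B=0$. Otherwise the Cartan product with $\ub_0$
is injective on $X_\nu$, and the last assertion follows by induction on the
depth. \qed

\subsection{}
By counting weight multiplicities, one sees that there is one summand of depth one
for each simple root which is orthogonal neither to $\mu$ nor to $\mu'$, and that
there are no others. Thus at most $1+\operatorname{rank}\g$ components are needed.

\begin{Example} \rm
For $SL_3$, the summands of depth at most one in $\Sc_{(2,1)}\otimes\Sc_{(2,1)}$ are
$\Sc_{(4,2)}$, $\Sc_{(3,3)}$ and $\Sc_{(3)}$. These three components therefore determine
the other three (compare~\cite[Example 4.2]{AC1}). For the tensor square of the
$7$-dimensional representation of $\g_2$, they are the Cartan square and the adjoint
representation. This is the pair $\{T_{20},T_{01}\}$ which appears
in~\cite[Theorem 5.1]{AC1}.
\end{Example}

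\end{document}
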